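\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\R{{\mathbb R}}
\def\vp{\varepsilon}

\begin{document}
\title{Petty's conjecture holds after adding a Euclidean summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be any $k$-dimensional normed space and let $1\le p<\infty$. We prove that $Y\oplus_p\ell_2^d$ contains $k+d+1$ equidistant points, as Petty's conjecture predicts, whenever $d\ge(2k)^A$, where $A$ depends only on $p$. The same holds for all norms of revolution which satisfy a doubling condition. As an application, if $X$ is an infinite dimensional subspace of $L_p$ with $1<p<\infty$, then each finite dimensional subspace of $X$ lies in the affine hull of a finite equilateral subset of $X$.
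\end{abstract}

\maketitle

\section{Introduction}

A set in a real normed space is equilateral when all of its nonzero distances have the same value. The largest such sets in $\ell_2^n$ have $n+1$ points, and Petty \cite{P} conjectured that every $n$-dimensional normed space has an equilateral set of at least this size. This is known for $n\le3$ \cite{P}, for $n=4$ \cite{Ma}, and for $n=5$ by recent independent work of Yang and of Chalmers (see \cite{Y}). In high dimensions it is known for special norms. These include norms very close to that of $\ell_2^n$ \cite{Br}, \cite{D}, norms close to that of $\ell_\infty^n$ \cite{SV}, permutation invariant norms \cite{K}, subspaces of $\ell_\infty^n$ of small codimension \cite{F}, and, by work of Chalmers, subspaces of $L_p$ for a range of $p$ (see \cite{C}). The work closest to ours is that of Lin \cite{L}, who verified the conjecture for $\ell_2^a\oplus_1\ell_2^b$ when $a\le27$ and in some further cases. For an arbitrary norm, Swanepoel and Villa \cite{SV} obtained $\exp(c\sqrt{\log n})$ points.

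Every infinite dimensional Banach space contains arbitrarily large finite equilateral sets \cite{Br}, \cite{D}. Infinite ones need not exist \cite{T}, but they do exist in spaces containing $c_0$ \cite{MV} and, by a theorem of Freeman, Odell, Sari and Schlumprecht \cite{FOSS}, in uniformly smooth spaces. These constructions first pass to a well behaved subspace or sequence and then correct small errors. They discard the remaining directions, whereas Petty's conjecture asks for one point for each dimension.

We show how to obtain one point for each dimension of a completely arbitrary normed space $Y$, provided that a Euclidean summand of polynomial size is present. For example, $Y\oplus_2\ell_2^d$ contains $\dim Y+d+1$ affinely independent equidistant points as soon as $d$ exceeds a fixed power of $2\dim Y$. This count cannot be improved when $Y$ is Euclidean. The general statement is Theorem \ref{T:main}. It is stable under small perturbations of the norm, and this gives Theorem \ref{T:Lp}: every infinite dimensional subspace of $L_p$, $1<p<\infty$, is a directed union of finite dimensional subspaces which satisfy Petty's conjecture. We do not settle the conjecture for all norms, and our argument needs the Euclidean summand.

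The proof uses no equilateral subset of $Y$. Once the $Y$-coordinates of the points are chosen, their Euclidean distances are forced. By Schoenberg's criterion \cite{Sc}, these distances can be realized if a certain quadratic form is nonnegative, and each null vector of the form saves one dimension. Thus we need $\dim Y$ null vectors. We find them by distributing the $Y$-coordinates according to the minimizer of a free energy. The quadratic form is then approximately the second variation of the energy, and translations of $Y$ supply the null vectors. The energy is the one studied in \cite{Mc} and \cite{CMV}. Translations play a similar role for the Colin de Verdi\`ere matrices of polytopes \cite{I}. We pass to finitely many points by sampling, in the spirit of \cite{KG}, and remove the errors with Brouwer's theorem, as in \cite{Br} and \cite{D}.

\section{An equilibrium measure}\label{S:measure}

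In this section we solve a continuous version of the problem. Fix an integer $k\ge1$ and a constant $C\ge2$. We write $a\lesssim b$, or $a=O(b)$, if $|a|\le(2k)^Ab$ for some $A$ which depends only on $C$. A number is called \emph{large} if it is at least $(2k)^A$ for a suitable such $A$.

Let $\psi:\R^k\to[0,\infty)$ be an even convex function with $\psi(0)=0$ such that
\begin{equation}\label{E:psi}
\psi(2z)\le C\psi(z)\ \text{ for all }z,\qquad B_2^k\subseteq\{\psi\le1\}\subseteq\sqrt k\,B_2^k .
\end{equation}
Put $r=\log_2C\ge1$. Iterating the first condition and using convexity, we get
\begin{equation}\label{E:growth}
\psi(z)\ge|z|/\sqrt k-1,\qquad \psi(z)+|\nabla\psi(z)|\lesssim(1+|z|)^r,
\end{equation}
where the gradient is defined almost everywhere.

\begin{lem}\label{L:measure}
There is an even probability measure $d\mu=\rho\,dy$ such that $\rho$ is a constant multiple of $e^{-V}$, where $V=\psi*\rho$. The function $V$ is smooth, even and convex, $V\ge\psi$, and $V(0)\le2k$. For every $s$ depending only on $C$ we have $\int(1+|y|)^s\,d\mu\lesssim1$. For $v\in\R^k$, the function $f_v=v\cdot\nabla V$ satisfies $|f_v(y)|\lesssim|v|(1+|y|)^r$ and
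\begin{equation}\label{E:null}
\begin{gathered}
\int f_v\,d\mu=0,\qquad\int yf_v(y)\,d\mu(y)=v,\\
f_v(x)+\int\psi(x-y)f_v(y)\,d\mu(y)=0\quad\text{for all }x\in\R^k.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
We minimize
$$\mathcal E(\rho)=\int\rho\log\rho+\frac12\iint\psi(x-y)\rho(x)\rho(y)\,dx\,dy$$
over the even probability densities with finite first moment. By Jensen's inequality and \eqref{E:growth}, the double integral is at least $\int\psi\rho\ge k^{-1/2}\int|y|\rho-1$. Up to an additive constant, the first term equals $D(\rho)-\int|y|^{1/2}\rho$, where $D\ge0$ is the relative entropy with respect to the density proportional to $\exp(-|y|^{1/2})$. Hence $D$ and the first moment are bounded along a minimizing sequence, and a subsequence converges weakly. Along it $\int|y|^{1/2}\rho$ converges, while $D$ and the double integral are lower semicontinuous. So a minimizer $\rho$ exists.

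As $\int\psi\rho<\infty$ and $\psi(x-y)\le\frac C2(\psi(x)+\psi(y))$, the even convex function $V=\psi*\rho$ is finite. Jensen's inequality gives $V\ge\psi$. Let $\rho'$ be the probability density proportional to $e^{-V}$. By convexity of the entropy,
$$\mathcal E((1-\lambda)\rho+\lambda\rho')\le\mathcal E(\rho)-\lambda\int\rho\log(\rho/\rho')+o(\lambda)\quad\text{as }\lambda\downarrow0 .$$
Minimality forces $\rho=\rho'$. In particular $\rho$ decays exponentially. Repeated differentiation of $V=\psi*\rho$, using $\nabla\rho=-\rho\nabla V$, shows that $V$ is smooth and that its derivatives have polynomial growth.

Integration by parts, the oddness of $\nabla\psi$, and the inequality $z\cdot\nabla\psi(z)\ge\psi(z)$ give
$$k=\int y\cdot\nabla V\,d\mu=\frac12\iint(x-y)\cdot\nabla\psi(x-y)\,d\mu\,d\mu\ge\frac12\int\psi\,d\mu .$$
Thus $V(0)\le2k$ and $\int|y|\,d\mu\lesssim1$. Since $\mu$ is log-concave, Borell's lemma \cite[Appendix III]{MS} bounds the higher moments. The bound on $f_v$ follows from $\nabla V=\nabla\psi*\rho$. Finally $f_v\rho=-\partial_v\rho$. This gives the first two identities in \eqref{E:null} by integration by parts, and the third because $\psi*\partial_v\rho=\partial_vV$.
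\end{proof}

For $f\in L_2(\mu)$ we set
$$Q(f)=\int f^2\,d\mu+\iint\psi(x-y)f(x)f(y)\,d\mu(x)\,d\mu(y).$$
By \eqref{E:null}, the functions $f_v$ form a $k$-dimensional space of null vectors of $Q$. The next lemma shows that $Q$ is uniformly positive on a complement of this space among the functions of mean zero. Its proof adapts the usual $L_2$ proof of the Brascamp--Lieb variance inequality \cite{BL}.

\begin{lem}\label{L:gap}
There are $0<t\lesssim1$ and $\gamma\in(0,\frac12]$ with $1/\gamma\lesssim1$ such that
$$Q(f)+t\Big|\int f\,d\mu\Big|^2+t\Big|\int yf\,d\mu\Big|^2\ge\gamma\|f\|^2\quad\text{for all }f\in L_2(\mu).$$
\end{lem}

\begin{proof}
We use two standard facts. First, the functions $f=\Delta\chi-\nabla V\cdot\nabla\chi$ with $\chi\in C_c^\infty(\R^k)$ are dense among the mean zero functions in $L_2(\mu)$ \cite{CFM}. Second, a log-concave probability measure satisfies the Poincar\'e inequality with constant at most a universal multiple of $\int|y|^2d\mu$ \cite{KLS}, \cite{Bo}.

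Take $f$ as above and put $u=\nabla\chi$. Then $f\rho=\operatorname{div}(\rho u)$ and $\int u\,d\mu=-\int yf\,d\mu$. Bochner's formula reads
$$\|f\|^2=\int\|Du\|_{HS}^2\,d\mu+\int\langle(D^2V)u,u\rangle\,d\mu .$$
If $\tilde\psi$ is an even mollification of $\psi$, then two integrations by parts give
\begin{multline*}
\int\langle D^2(\tilde\psi*\rho)u,u\rangle\,d\mu+\iint\tilde\psi(x-y)f(x)f(y)\,d\mu\,d\mu\\
=\frac12\iint\big\langle D^2\tilde\psi(x-y)(u(x)-u(y)),u(x)-u(y)\big\rangle\,d\mu\,d\mu\ge0 .
\end{multline*}
Letting $\tilde\psi\to\psi$, we get $Q(f)\ge\int\|Du\|_{HS}^2\,d\mu\ge0$. The Poincar\'e inequality now yields $\|u\|^2\lesssim Q(f)+|\int yf\,d\mu|^2$.

A single integration by parts gives
$$\Big|\iint\psi(x-y)f(x)f(y)\,d\mu\,d\mu\Big|\le b\|u\|\,\|f\|,\qquad b^2=\iint|\nabla\psi(x-y)|^2d\mu\,d\mu\lesssim1 .$$
Hence $\|f\|^2\le2Q(f)+b^2\|u\|^2$. So, for some $1\le b_1\lesssim1$,
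$$\|f\|^2\le b_1\Big(Q(f)+\Big|\int yf\,d\mu\Big|^2\Big).$$
By density this holds for all $f$ of mean zero.

In general write $f=f_0+c$ with $c=\int f\,d\mu$. Then $\int yf\,d\mu=\int yf_0\,d\mu$ because $\mu$ is even. Moreover
$$Q(f)\ge Q(f_0)-O(|c|\,\|f_0\|)\ge Q(f_0)-\|f_0\|^2/(2b_1)-O(c^2),$$
and the lemma follows.
\end{proof}

\section{From the measure to finitely many points}\label{S:finite}

We now replace $\mu$ by $m$ points. Sampling destroys the exact null vectors, so we also need a family of corrections which is rich enough to restore them. We begin by identifying the quantity which has to vanish.

Let $z=(z_i)_{i=1}^m$ be points of $\R^k$, and let $G$ be a symmetric $m\times m$ matrix with zero diagonal. On $W=\{a\in\R^m:\sum a_i=0\}$ define
$$q(a)=\frac12\Big(\sum_ia_i^2+\sum_{i,j}G_{ij}a_ia_j\Big),\qquad\pi(a)=\sum_ia_iz_i .$$
We call $(z,G)$ \emph{admissible} if $\pi$ maps $W$ onto $\R^k$ and $q$ is positive definite on $\ker\pi$. In that case
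$$F_{z,G}(v)=\min\{q(a):a\in W,\ \pi(a)=v\}$$
is a quadratic form on $\R^k$ which depends continuously on $(z,G)$. We identify quadratic forms with symmetric matrices and use the Hilbert--Schmidt inner product on them.

\begin{lem}\label{L:realize}
Suppose that an admissible pair $(z,G)$ depends continuously on a parameter in a compact convex subset of a Euclidean space. Put $d=m-k-1$. There are $x_1,\dots,x_m\in\ell_2^d$, depending continuously on the parameter, such that the points $(z_i,x_i)\in\R^{k+d}$ are affinely independent and
$$|x_i-x_j|^2=1-G_{ij}-F_{z,G}(z_i-z_j)\quad\text{for }i\ne j.$$
\end{lem}

\begin{proof}
The spaces $\ker\pi$ form a vector bundle of rank $d$ over a convex set. So they have $q$-orthonormal bases $a^1,\dots,a^d$ which vary continuously. Let $Sa=(q(a,a^l))_{l=1}^d$. The vector $a-\sum_lq(a,a^l)a^l$ is $q$-orthogonal to $\ker\pi$, and so it minimizes $q$ on $a+\ker\pi$. Thus $q(a)=|Sa|^2+F_{z,G}(\pi a)$. Set $x_i=S(e_i-e_1)$. The formula follows from $q(e_i-e_j)=1-G_{ij}$, and affine independence holds because $(\pi,S)$ is injective on $W$.
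\end{proof}

Keep the notation of Section \ref{S:measure}, and put $\kappa(x,y)=\psi(x-y)+t(1+x\cdot y)$. Lemma \ref{L:gap} says that the integral operator on $L_2(\mu)$ with kernel $\kappa$ is bounded below by $-(1-\gamma)I$. Note that $|\kappa(x,y)|\lesssim(1+|x|)^r(1+|y|)^r$.

\begin{lem}\label{L:sample}
Let $w_0,\dots,w_{k^2}\in\R^k$ satisfy $|w_l|\lesssim1$. If $N$ is large, then there are $z_1,\dots,z_N\in\R^k$ whose empirical measure $\mu_N=\frac1N\sum\delta_{z_i}$ has the following properties.
\begin{enumerate}
\item $\max_i(1+|z_i|)^r\lesssim N^{1/10}$ and $\int(1+|y|)^{2r}d\mu_N\lesssim1$.
\item The matrix $M=(\kappa(z_i,z_j)/N)_{i,j\le N}$ is bounded below by $-(1-\gamma/2)I$.
\item If $|v|=1$, then the integrals of $y$, $f_v$ and $yf_v$ against $\mu_N-\mu$ are $O(N^{-1/2})$. Moreover, the function
$$\Delta_v(x)=\int\psi(x-y)f_v(y)\,d(\mu_N-\mu)(y)$$
is $O(N^{-1/2})$ in $L_2(\mu)$, in $L_2(\mu_N)$, and at each point $w_l$.
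\end{enumerate}
\end{lem}

\begin{proof}
Choose the $z_i$ independently with law $\mu$. It is enough to show that each property holds with probability at least $0.9$. For (1), apply Markov's inequality to the moments of orders $10r$ and $2r$. For (3), we may assume by linearity that $v$ is a coordinate vector. Each quantity then has mean square $O(1/N)$, by independence and the moment bounds. In the $L_2(\mu_N)$ estimate, the single term with $y=x=z_i$ contributes $O(1/N)$ to $\Delta_v(z_i)$ in $L_2$. So Markov's inequality applies again.

For (2), let $\kappa_2$ and $\kappa_3$ be the kernels of the square and the cube of the integral operator, and put $M_n=(\kappa_n(z_i,z_j)/N)_{i,j}$ for $n=2,3$. The number $N(M^n)_{ij}$ is the average of the products $\kappa(z_i,z_{l_1})\cdots\kappa(z_{l_{n-1}},z_j)$ over all choices of $l_1,\dots,l_{n-1}$. Subtract $\kappa_n(z_i,z_j)$ from each product, and expand the square of the average. A term has mean zero if its summation indices are distinct and different from $i$ and $j$. The other terms have mean $O(1)$, and they form a fraction $O(1/N)$ of all terms. Hence $\mathbb E\|M^n-M_n\|_{HS}^2\lesssim1/N$.

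Applying Lemma \ref{L:gap} to the functions $\sum_ic_i\kappa(z_i,\cdot)$ shows that $M_3+(1-\gamma)M_2$ is positive semidefinite. So, with probability at least $0.9$, every eigenvalue $\lambda$ of $M$ satisfies
$$\lambda^2(\lambda+1-\gamma)\ge-O(N^{-1/2}).$$
If $\lambda\le-1+\gamma/2$, then the left side is at most $-\gamma/4$. This is impossible when $N$ is large.
\end{proof}

The corrections are made by adding a small amount of mass at finitely many sites. To first order, mass placed at $w$ lowers $F_{z,G}$ by a multiple of $\nabla V(w)\otimes\nabla V(w)$.

\begin{prop}\label{P:family}
For every large integer $m$ there is $\beta\in[m/2,m]$, depending only on $m$, $k$ and $C$, with the following property. For every $\psi$ as in \eqref{E:psi}, there are a closed ball $\Theta$ of positive radius, centered at $0$ in the space of symmetric $k\times k$ matrices, and a continuous map $\theta\mapsto z(\theta)$ from $\Theta$ to $(\R^k)^m$ such that
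\begin{enumerate}
\item $\psi(z_i(\theta)-z_j(\theta))\le\beta^{1/5}$ for all $i$, $j$ and $\theta$;
\item if $G$ is symmetric with zero diagonal and
$$|\beta G_{ij}-\psi(z_i(\theta)-z_j(\theta))|\le\beta^{-1/2}\quad\text{for all }i,j,$$
then $(z(\theta),G)$ is admissible, and $\langle F_{z(\theta),G},\theta\rangle<0$ when $\theta\in\partial\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a parameter $\vp=(2k)^{-A'}$, where $A'$ depends only on $C$ and will be taken sufficiently big. None of the implied constants below depends on $A'$. We assume that $m\ge\vp^{-4}$.

\emph{The sites.} Let $H=\int\nabla V\otimes\nabla V\,d\mu$. Then $\|H\|\lesssim1$. Since $|v|^2=\int(v\cdot y)f_v\,d\mu$, the Cauchy--Schwarz inequality also gives $\|H^{-1}\|\lesssim1$. Let $\xi_1,\dots,\xi_{k^2}$ be the vectors $sH^{1/2}e_a$ and $sH^{1/2}(e_a\pm e_b)$, $a<b$. Here $s>0$ is chosen so that $1/s\lesssim1$ and $|\xi_l|\le1/(2\sqrt k)$ for all $l$. We have $V(y)-\xi_l\cdot y\ge|y|/(2\sqrt k)-1$ and $V(0)\le2k$. So this function has a minimizer $w_l$, and
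$$\nabla V(w_l)=\xi_l,\qquad|w_l|\lesssim1 .$$
We also put $w_0=0$, and note that $\nabla V(w_0)=0$.

For a symmetric matrix $\theta$, put $\theta'=H^{-1/2}\theta H^{-1/2}$. Then
$$\vp I+\theta'=\sum_a\Big(\frac{k+1}{2k}\vp+\theta'_{aa}\Big)e_a^{\otimes2}+\sum_{a<b,\,\pm}\Big(\frac{\vp}{4k}\pm\frac{\theta'_{ab}}2\Big)(e_a\pm e_b)^{\otimes2}.$$
Hence there is $1\le B\lesssim1$, depending only on $k$ and $C$, such that on $\Theta=\{\|\theta\|_{HS}\le\vp/B\}$ we have
\begin{equation}\label{E:weights}
\vp H+\theta=\sum_{l=1}^{k^2}p_l(\theta)\,\xi_l\otimes\xi_l ,
\end{equation}
where the $p_l$ are affine functions with $0\le p_l\le B\vp$.

\emph{The points.} Put
$$J=\lceil B\vp m\rceil+1,\qquad N=m-k^2J,\qquad\beta=N/(1-\vp).$$
Then $m/2\le N\le\beta\le m$. Let $z_1,\dots,z_N$ be given by Lemma \ref{L:sample}. Split the remaining indices into $k^2$ groups of size $J$, and place the $i$th point of the $l$th group at
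$$\min\{1,\max\{0,\beta p_l(\theta)-i+1\}\}\,w_l .$$
This defines a continuous map $z(\theta)$. Property (1) follows from Lemma \ref{L:sample}(1) when $m$ is large.

Fix $\theta$, and let $\nu=\frac1\beta\sum_{i\le m}\delta_{z_i}$. At most one point in each group lies strictly between $0$ and $w_l$. So, with $p_0=k^2J/\beta-\sum_{l\ge1}p_l=O(\vp)$, we have
\begin{equation}\label{E:split}
\nu-\mu=\tau+(1-\vp)(\mu_N-\mu)+\omega,\qquad\tau=\sum_{l=0}^{k^2}p_l\delta_{w_l}-\vp\mu .
\end{equation}
Here $\omega$ has total variation $O(1/m)$ and is supported in a ball of radius $O(1)$.

Give $\R^m$ the inner product $\langle f,f'\rangle=\frac1\beta\sum f(i)f'(i)$. A function on $\R^k$ is regarded as an element of $\R^m$ by evaluation at the points $z_i$. Let $G$ be as in (2), and put
$$T=I+G,\qquad Pf=\frac1\beta\sum_if(i)\,(1,z_i)\in\R^{1+k}.$$
Then $\|T\|\lesssim1$. The substitution $a=f/\beta$ shows that, once admissibility is known,
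\begin{equation}\label{E:F}
2\beta F_{z,G}(v)=\min\{\langle Tf,f\rangle:Pf=(0,v)\}.
\end{equation}

\emph{Admissibility.} The $(i,j)$ entry of $G+tP^*P$ differs from $\kappa(z_i,z_j)/\beta$ by at most $\beta^{-3/2}$. The block of the matrix $(\kappa(z_i,z_j)/\beta)$ with $i,j\le N$ is $(1-\vp)M$, and its remaining entries have Hilbert--Schmidt norm $O(\sqrt\vp)$. So, by Lemma \ref{L:sample}(2), if $\vp$ is small enough then
\begin{equation}\label{E:coercive}
\langle Tu,u\rangle\ge\frac\gamma4\|u\|^2-t|Pu|^2\quad\text{for all }u\in\R^m .
\end{equation}
By \eqref{E:null}, \eqref{E:split} and Lemma \ref{L:sample}(3),
\begin{equation}\label{E:P}
P(c+f_v)=(c,v)+O\big(\vp(|c|+|v|)\big)\quad\text{for }c\in\R,\ v\in\R^k.
\end{equation}
Hence $P$ is onto, and it has a right inverse of norm $O(1)$. Together with \eqref{E:coercive}, this proves that $(z,G)$ is admissible.

\emph{Computing $F_{z,G}$.} Let $|v|=1$. By \eqref{E:null},
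$$R(x):=f_v(x)+\int\psi(x-y)f_v(y)\,d\nu(y)=\int\psi(x-y)f_v(y)\,d(\nu-\mu)(y).$$
Let $R^\tau$ be the last integral with $\tau$ in place of $\nu-\mu$. Then $|R^\tau(x)|\lesssim\vp(1+|x|)^r$.

By \eqref{E:split} and Lemma \ref{L:sample}(3), the function $R-R^\tau$ is $O(\vp^2)$ in $L_2(\mu)$, in $L_2(\mu_N)$, and at each $w_l$. At the at most $k^2$ intermediate points it is $O(1)$, and these points have $\nu$-measure $O(1/m)$. So it is also $O(\vp^2)$ in $L_2(\nu)$. As $\|Tf_v-R\|\lesssim\beta^{-1/2}\lesssim\vp^2$, we obtain
$$\|Tf_v-R^\tau\|\lesssim\vp^2,\qquad\|Tf_v\|\lesssim\vp,\qquad\Big|\int f_vR\,d\tau\Big|\lesssim\vp^2 .$$
Fubini's theorem and \eqref{E:weights} now give
\begin{align*}
\langle Tf_v,f_v\rangle&=\int f_vR^\tau\,d\nu+O(\vp^2)=\int f_v\,(R-f_v)\,d\tau+O(\vp^2)\\
&=-\int f_v^2\,d\tau+O(\vp^2)=-\langle\theta v,v\rangle+O(\vp^2).
\end{align*}

By \eqref{E:P}, every competitor in \eqref{E:F} has the form $f_v+u$ with $|Pu|\lesssim\vp$, and some competitor has $\|u\|\lesssim\vp$. We have
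$$\langle T(f_v+u),f_v+u\rangle=\langle Tf_v,f_v\rangle+2\langle Tf_v,u\rangle+\langle Tu,u\rangle .$$
For the special competitor, the last two terms are $O(\vp^2)$. For every competitor, \eqref{E:coercive} shows that their sum is at least
$$\frac\gamma4\|u\|^2-O(\vp)\|u\|-O(\vp^2)\ge-O(\vp^2).$$
We conclude that $\|2\beta F_{z,G}+\theta\|_{HS}\lesssim\vp^2$. On $\partial\Theta$ we have $\|\theta\|_{HS}=\vp/B$, and so $\langle F_{z,G},\theta\rangle<0$ there if $\vp$ is small enough.
\end{proof}

\section{Constructing a simplex of full dimension}\label{S:main}

Let $Y$ be a $k$-dimensional vector space. A norm on $Y\oplus\ell_2^d$ is a \emph{norm of revolution} if $\|x\|=|x|$ for $x\in\ell_2^d$, and $\|y+x\|$ depends only on $y\in Y$ and $|x|$. We call it \emph{$C$-doubling} if
$$\|2y+x\|-\|x\|\le C\big(\|y+x\|-\|x\|\big)\quad\text{for all }y\in Y,\ x\in\ell_2^d .$$
The restriction of such a norm to $Y$ can be arbitrary. Our main result is the following.

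\begin{thm}\label{T:main}
For every $C\ge2$ there is a constant $A$ with the following property. Let $k\ge1$, let $d\ge(2k)^A$, and let $\|\cdot\|$ be a $C$-doubling norm of revolution on $Y\oplus\ell_2^d$, where $\dim Y=k$. Then there are $k+d+1$ affinely independent points at mutual distance $1$. The same is true for every norm which is sufficiently close to $\|\cdot\|$.
\end{thm}

\begin{proof}
Fix a unit vector $e\in\ell_2^d$, and put $\varphi(y)=\|y+e\|-1$. This function is convex. It is even because $\|-y+e\|=\|y-e\|=\|y+e\|$. Hence $\varphi\ge\varphi(0)=0$. We also have $\varphi(2y)\le C\varphi(y)$. As $\varphi$ tends to infinity at infinity, it follows that $\varphi(y)>0$ for $y\ne0$.

We first describe the unit sphere near $\ell_2^d$. Suppose that $0<\varphi(y)\le1/(4C)$, and put $s_0=2C\varphi(y)\le\frac12$. Then
$$\varphi((1+s_0)y)\le\varphi(2y)<s_0,$$
that is, $\|y+(1+s_0)^{-1}e\|<1$. The function $\lambda\mapsto\|y+\lambda e\|$ is even and convex. So there is a unique number $h(y)\in[\frac23,1]$ such that, for $\lambda\ge0$,
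\begin{equation}\label{E:height}
\|y+\lambda e\|<1\ \text{ if }\lambda<h(y),\qquad\|y+\lambda e\|>1\ \text{ if }\lambda>h(y).
\end{equation}
With $h(0)=1$, the function $h$ is continuous. Write $h(y)=(1+s)^{-1}$. Then $0\le s\le s_0$ and $s=\varphi((1+s)y)$. By convexity, $\varphi(y)\le s\le\varphi(y)+sC\varphi(y)$. Therefore
\begin{equation}\label{E:g}
g(y):=1-h(y)^2=2\varphi(y)+O(\varphi(y)^2).
\end{equation}

Let $m=k+d+1$, let $\beta$ be given by Proposition \ref{P:family}, and put $\psi=2\beta\varphi$. By John's theorem, we can identify $Y$ with $\R^k$ in such a way that \eqref{E:psi} holds. Let $\Theta$ and $z(\theta)$ be given by the proposition. Then $\varphi(z_i-z_j)\le\beta^{-4/5}$, so $h$ and $g$ are defined at all of the differences $z_i-z_j$.

Put $\eta=\beta^{-2}$. For $\theta\in\Theta$ and $\zeta=(\zeta_{ij})_{i<j}\in[-\eta,\eta]^{\binom m2}$, define a symmetric matrix $G$ with zero diagonal by
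$$G_{ij}=g(z_i(\theta)-z_j(\theta))+\zeta_{ij}\quad\text{for }i<j .$$
By \eqref{E:g},
$$|\beta G_{ij}-\psi(z_i-z_j)|\le O(\beta^{-3/5})+\beta^{-1}\le\beta^{-1/2},$$
since $m$ is large. Thus part (2) of the proposition applies. Write $F=F_{z(\theta),G}$. Lemma \ref{L:realize} gives affinely independent points $u_i=z_i+x_i\in Y\oplus\ell_2^d$, depending continuously on $(\theta,\zeta)$, such that
\begin{equation}\label{E:dist}
|x_i-x_j|^2=h(z_i-z_j)^2-\zeta_{ij}-F(z_i-z_j)\quad\text{for }i<j.
\end{equation}

By \eqref{E:height} and compactness, there is $\delta>0$ such that every $y$ of the form $z_i(\theta)-z_j(\theta)$ satisfies
\begin{equation}\label{E:margin}
\big\|y+\sqrt{h(y)^2-\eta}\,e\big\|<1-\delta,\qquad\big\|y+\sqrt{h(y)^2+\eta}\,e\big\|>1+\delta .
\end{equation}
Let $\|\cdot\|'$ be any norm with $(1+\delta)^{-1}\|\cdot\|\le\|\cdot\|'\le(1+\delta)\|\cdot\|$, and put $D_{ij}=\|u_i-u_j\|'-1$. Consider the continuous map which sends $(\theta,\zeta)$ to the point of $\Theta\times[-\eta,\eta]^{\binom m2}$ nearest to $(\theta+F,\zeta+D)$. By Brouwer's theorem it has a fixed point $(\theta,\zeta)$.

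If $\theta\in\partial\Theta$, then $F$ is a nonnegative multiple of $\theta$, contrary to $\langle F,\theta\rangle<0$. So $\theta$ is an interior point, and $F=0$. If $\zeta_{ij}=\eta$, then \eqref{E:dist} and \eqref{E:margin} give $D_{ij}<0$, which is impossible at a fixed point. In the same way, $\zeta_{ij}=-\eta$ would give $D_{ij}>0$, which is again impossible. Hence $|\zeta_{ij}|<\eta$ and $D_{ij}=0$ for all $i<j$. That is, $\|u_i-u_j\|'=1$ for all $i\neq j$.
\end{proof}

\begin{cor}
For $1\le p<\infty$ there is $A=A(p)$ such that, for every normed space $Y$ of dimension $k\ge1$ and every $d\ge(2k)^A$, the space $Y\oplus_p\ell_2^d$ contains an equilateral set of $k+d+1$ points.
\end{cor}

\begin{proof}
The function $w(s)=(1+s)^{1/p}-1$ is concave and vanishes at $0$. Hence
\begin{equation}\label{E:concave}
w(Cs)\le Cw(s)\quad\text{for }C\ge1,\ s\ge0.
\end{equation}
For $|x|=1$ we have $\|y+x\|-1=w(\|y\|^p)$. So the norm is $2^p$-doubling.
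\end{proof}

In an infinite dimensional space, Dvoretzky's theorem provides an approximate Euclidean summand. The stability in Theorem \ref{T:main} allows us to use it.

\begin{thm}\label{T:Lp}
Let $X$ be an infinite dimensional Banach space. Suppose that there are $p\ge1$ and $C\ge2$ such that, for all $x,y\in X$,
\begin{equation}\label{E:D}
\|x+2y\|^p+\|x-2y\|^p-2\|x\|^p\le C\big(\|x+y\|^p+\|x-y\|^p-2\|x\|^p\big).
\end{equation}
Then every finite dimensional subspace $Y\subset X$ is contained in a finite dimensional subspace $Z\subset X$ which has $\dim Z+1$ affinely independent equidistant points. In particular, this holds for every infinite dimensional subspace $X$ of $L_p$ with $1<p<\infty$.
\end{thm}

\begin{proof}
We may assume that $k=\dim Y\ge1$. Fix $d\ge(2k)^A$, with $A$ as in Theorem \ref{T:main}. Choose a closed subspace $X_0\subset X$ of finite codimension such that $\|y+x\|\ge\|y\|/2$ for all $y\in Y$ and $x\in X_0$.

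By Dvoretzky's theorem, $X_0$ has almost Euclidean subspaces of every dimension. By concentration of measure, finitely many Lipschitz functions on a Euclidean sphere of sufficiently high dimension are all almost constant on the sphere of some $d$-dimensional subspace \cite{MS}. So for each $j\ge1$ there is a linear map $T_j:\ell_2^d\to X_0$ such that $|x|\le\|T_jx\|\le(1+1/j)|x|$, and such that $x\mapsto\|y+T_jx\|$ oscillates by at most $1/j$ on the unit sphere for every $y$ in a finite $1/j$-net of $jB_Y$.

The norms $(y,x)\mapsto\|y+T_jx\|$ on $Y\oplus\ell_2^d$ are uniformly equivalent. So a subsequence converges, uniformly on bounded sets, to a norm of revolution $\|\cdot\|_0$. This norm satisfies \eqref{E:D}, and $\|x-y\|_0=\|x+y\|_0$ for $x\in\ell_2^d$ and $y\in Y$. Thus for $|x|=1$ we have
$$\|2y+x\|_0^p-1\le C(\|y+x\|_0^p-1).$$
By \eqref{E:concave}, the norm $\|\cdot\|_0$ is $C$-doubling. Theorem \ref{T:main} now applies to $Z=Y+T_j(\ell_2^d)$ for all sufficiently big $j$ in the subsequence.

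It remains to verify \eqref{E:D} in $L_p$ for $1<p<\infty$. By integration it is enough to do this for scalars. The case $x=0$ is clear, so let $x=1$. The function $\sigma(y)=|1+y|^p+|1-y|^p-2$ is positive for $y\ne0$. The ratio $\sigma(2y)/\sigma(y)$ tends to $4$ at zero and to $2^p$ at infinity, and so it is bounded.
\end{proof}

We do not know whether the doubling conditions can be removed from Theorems \ref{T:main} and \ref{T:Lp}. They are what makes the moments of $\mu$, and the constants in Lemma \ref{L:gap}, independent of the number of points.

\begin{thebibliography}{FOSS}
\bibitem[Bo]{Bo} S. G. Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. 27 (1999), 1903--1921.
\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976), 366--389.
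\bibitem[Br]{Br} P. Brass, \emph{On equilateral simplices in normed spaces}, Beitr\"age Algebra Geom. 40 (1999), 303--307.
\bibitem[CMV]{CMV} J. A. Carrillo, R. J. McCann and C. Villani, \emph{Kinetic equilibration rates for granular media and related equations}, Rev. Mat. Iberoamericana 19 (2003), 971--1018.
\bibitem[C]{C} L. R. Chalmers, \emph{Kusner's conjecture on equilateral sets is false}, arXiv:2608.14013.
\bibitem[CFM]{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.
\bibitem[D]{D} B. V. Dekster, \emph{Simplexes with prescribed edge lengths in Minkowski and Banach spaces}, Acta Math. Hungar. 86 (2000), 343--358.
\bibitem[F]{F} N. Frankl, \emph{Large equilateral sets in subspaces of $\ell_\infty^n$ of small codimension}, arXiv:2005.04256.
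\bibitem[FOSS]{FOSS} D. Freeman, E. Odell, B. Sari and Th. Schlumprecht, \emph{Equilateral sets in uniformly smooth Banach spaces}, Mathematika 60 (2014), 219--231.
\bibitem[I]{I} I. Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. 178 (2010), 427--444.
\bibitem[KLS]{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. 13 (1995), 541--559.
\bibitem[K]{K} T. Kobos, \emph{Equilateral dimension of some classes of normed spaces}, Numer. Funct. Anal. Optim. 35 (2014), 1340--1358.
\bibitem[KG]{KG} V. Koltchinskii and E. Gin\'e, \emph{Random matrix approximation of spectra of integral operators}, Bernoulli 6 (2000), 113--167.
\bibitem[L]{L} A. Lin, \emph{Equilateral sets in the $\ell_1$ sum of Euclidean spaces}, arXiv:1811.04783.
\bibitem[Ma]{Ma} V. V. Makeev, \emph{Equilateral simplices in normed $4$-space}, Zap. Nauchn. Sem. POMI 329 (2005), 88--91.
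\bibitem[Mc]{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.
\bibitem[MV]{MV} S. K. Mercourakis and G. Vassiliadis, \emph{Equilateral sets in infinite dimensional Banach spaces}, Proc. Amer. Math. Soc. 142 (2014), 205--212.
\bibitem[MS]{MS} V. D. Milman and G. Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math. 1200, Springer, 1986.
\bibitem[P]{P} C. M. Petty, \emph{Equilateral sets in Minkowski spaces}, Proc. Amer. Math. Soc. 29 (1971), 369--374.
\bibitem[Sc]{Sc} I. J. Schoenberg, \emph{Remarks to Maurice Fr\'echet's article}, Ann. of Math. 36 (1935), 724--732.
\bibitem[SV]{SV} K. J. Swanepoel and R. Villa, \emph{A lower bound for the equilateral number of normed spaces}, Proc. Amer. Math. Soc. 136 (2008), 127--131.
\bibitem[T]{T} P. Terenzi, \emph{Equilater sets in Banach spaces}, Boll. Un. Mat. Ital. A (7) 3 (1989), 119--124.
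\bibitem[Y]{Y} K. Yang, \emph{Petty's equilateral-set conjecture in dimension five}, arXiv:2610.39967.
\end{thebibliography}

\end{document}
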